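\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{STFT Phase Retrieval: Short Proofs of the Uniqueness and Recovery Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-dimensional signal is rarely determined by its Fourier magnitude. Jaganathan, Eldar and Hassibi showed that almost every signal is determined, up to a global phase, by its Short-Time Fourier Transform (STFT) magnitude, as soon as neighboring windows overlap. We prove their theorem at full strength in about half a page. The proof exhibits, for each window position, a polynomial in the samples that equals $1$ at an impulse, and shows that every ambiguous signal is a zero of one of these polynomials. It needs no dimension count, no classification of the ambiguities of phase retrieval and no form of Sard's theorem. We also prove their guarantee for the semidefinite program STliFT without using duality.
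\end{abstract}

\section{Introduction}

Optical detectors record intensity and lose phase. The resulting inverse problem, phase retrieval, typically has exponentially many solutions in one dimension \cite{hofstetter,bp15}. Ptychography and speech processing get around this by recording the Fourier magnitudes of overlapping pieces of the signal, that is, the STFT magnitude.

The main uniqueness theorem of Jaganathan, Eldar and Hassibi \cite[Theorem III.1]{jeh} says that any overlap is enough. For every window without zero entries, almost every signal is determined up to a global phase, even if neighboring pieces share only one sample. The same paper gives conditions under which a semidefinite program finds the signal. This note simplifies the proofs of both results.

{\em (i) Uniqueness guarantees}: The shortest route to the theorem that we know from the literature treats the pieces from left to right \cite{nawab,bee}, and applies to each the fact that a Fourier magnitude and an end point determine almost every signal \cite{xu,bp15,bp18}. The whole difficulty then lies in the end-point theorem. We keep the recursion, and replace the end-point theorem by a few lines on divisibility of polynomials (Theorem \ref{main}). The argument extends to a class of sparse signals (Corollary \ref{sparse}).

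{\em (ii) Recovery algorithms}: The analysis of STliFT in \cite{jeh} uses tangent spaces, two constructions of a dual certificate and a matrix completion result. We replace these by one square linear system per window position (Theorem \ref{sdp}).

Section II fixes the notation. Sections III and IV state the results and compare the proofs with earlier ones, and Section V concludes. Complete proofs are in the Appendix. The proof of the main theorem consists of Section \ref{appA} and the notation of Section II.

\section{Problem Setup}

Consider a signal $\x\in\mathbb{C}^N$ and a window $\w\in\mathbb{C}^W$, both indexed from $0$ and extended by zeros. A vector is {\em non-vanishing} if none of its original entries is zero. Fix a step $1\le L<W$, and put $w_r[n]=w[rL-n]$, $R=\lceil (N+W-1)/L\rceil$ and $\zeta=e^{2\pi i/N}$. As in \cite{jeh}, the measurements are
\begin{equation}
\label{meas}
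Z_w[m,r]=\Big|\sum_{n=0}^{N-1}x[n]\,w_r[n]\,\zeta^{-mn}\Big|^2
\end{equation}
for $1\le m\le M$ and $0\le r\le R-1$, where $M\le N$.

Short-time section $r$ is the interval of indices $[u_r,v_r]$, where
\[
u_r=\max\{0,\,rL-W+1\},\qquad v_r=\min\{rL,\,N-1\}.
\]
Section $0$ is $\{0\}$. Since $L<W$, we have $u_{r-1}\le u_r\le v_{r-1}$ and $v_{R-1}=N-1$. Thus each later section begins inside its predecessor, and the sections cover the signal.

``Almost every'' refers to Lebesgue measure. Besides the factorization of polynomials over $\mathbb{C}$, the uniqueness proof uses two textbook facts.
\begin{enumerate}
\item[(F1)] A symmetric polynomial, over any commutative ring, is a polynomial in the elementary symmetric polynomials.
\item[(F2)] A polynomial on $\mathbb{R}^k$ that is non-zero at one point is non-zero almost everywhere.
\end{enumerate}

\begin{table*}[t]
\small
\centering
\begin{tabular}{|p{12em}|p{18em}|p{18em}|}
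\hline
Proof & Description of a second solution & Why the exceptions have measure zero\\
\hline
Original proof \cite{jeh} &
Convolution factorizations of two sections, coupled by bilinear equations &
Dimension count, with cases for the overlap and the lengths of the factors\\
\hline
Recursion \cite{nawab,bee} with the end-point theorem \cite{bp18} &
Classification of all solutions by reflected pairs of zeros &
Null set in the space of zeros, carried to the samples by a variant of Sard's theorem\\
\hline
This note &
Its polynomial divides a known polynomial &
An explicit polynomial in the samples equals $1$ at an impulse\\
\hline
\end{tabular}
\caption{What each proof of Theorem \ref{main} needs.}
\label{tab}
\end{table*}

\section{Uniqueness Guarantees}

Nawab, Quatieri and Lim \cite{nawab} introduced section-by-section reconstruction, assuming at least half overlap and some known initial samples. Eldar et al.\ \cite{eldar} treated $L=1$. The theorem of \cite{jeh} needs neither restriction, at the price of a null set of exceptions.

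\subsection{Non-vanishing signals}

The following statement contains \cite[Theorem III.1]{jeh}, which assumes $L<W\le N/2$ and $2W\le M\le N$.

\begin{thm}
\label{main}
Suppose that
\begin{enumerate}[(i)]
\item $\w$ is non-vanishing,
\item $L<W$,
\item $2W-1\le M\le N$.
\end{enumerate}
Then, for almost every non-vanishing $\x\in\mathbb{C}^N$, the only signals in $\mathbb{C}^N$ with the same measurements \eqref{meas} are $e^{i\phi}\x$, $\phi\in\mathbb{R}$.
\end{thm}
\begin{proof}
We give the idea here and the details in Section \ref{appA}. Section $0$ gives $x[0]$ up to a phase, and each later section inherits its first sample from the previous one. Let $a_1,\dots,a_d$ be the zeros of the $z$-transform of a windowed section. A second solution with the same first sample forces
\begin{equation}
\label{rel}
\prod_{j\in S}a_j\prod_{j\in T}\overline{a_j}=1
\end{equation}
for some non-empty sets $S$ and $T$. By symmetry, the union of these conditions is a single polynomial equation in the samples and their conjugates. An impulse violates it, because all its $a_j$ are $0$.
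\end{proof}

The closest earlier argument is that of Beinert and Plonka \cite{bp15,bp18}, who extended the end-point theorem of Xu, Yan and Chang \cite{xu} to complex signals. Bendory, Edidin and Eldar \cite{bee} applied their results recursively to the STFT with an unknown window. In \cite{bp18}, one first shows that every solution takes one zero from each pair $\{a_j,1/\overline{a_j}\}$. For an end point, this leads to \eqref{rel} with $S=T$. That condition defines a null set of zeros, and a variant of Sard's theorem turns it into a null set of signals.

The recursion, the end-point principle and the classical identity \eqref{auto} below \cite{hofstetter} are therefore not ours. Our simplification is to let $S$ and $T$ be {\em unrelated}, which removes both steps at once (Table \ref{tab}). The weaker condition follows from divisibility alone, so the zeros need not be paired. It is also symmetric in the $a_j$ and in the $\overline{a_j}$ separately, so it is already a polynomial condition on the samples.

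Deducing generic uniqueness from one test signal is also the method of Edidin \cite{edidin}, used in \cite{bce} for the periodic STFT with a generic window. There it rests on the real algebraic geometry of an incidence variety, whereas (F2) suffices here.

\subsection{Sparse signals}

Long runs of zeros destroy uniqueness \cite{eldar}. Short runs do not affect our argument, since the impulses at which it is tested can be placed inside a prescribed support.

\begin{cor}
\label{sparse}
Assume (i)--(iii) of Theorem \ref{main}. Let $\Omega\subseteq[0,N-1]$ contain $0$ and meet every run of $W-L$ consecutive indices in $[0,N-1]$. Then the conclusion of Theorem \ref{main} holds for almost every complex signal with support $\Omega$, and for almost every real one.
\end{cor}
\begin{proof}
The two changes required are given in Section \ref{appB}.
\end{proof}

This differs from \cite[Corollary III.1]{jeh}. That statement permits $x[0]=0$, but also excludes runs of $L$ zeros and allows a time-shift ambiguity.

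\section{Recovery Algorithms}

STliFT \cite{sun,jeh} replaces $\x\x^\star$ by a positive semidefinite matrix $\X$, and minimizes its trace subject to
\begin{equation}
\label{lift}
\sum_{n,k}w_r[n]\,\overline{w_r[k]}\,\zeta^{-m(n-k)}X[n,k]=Z_w[m,r]
\end{equation}
for all measured $m$ and $r$. Prior knowledge of the first samples is imposed, as in \cite{jeh}, by
\begin{equation}
\label{prior}
X[n,k]=x[n]\,\overline{x[k]},\qquad 0\le n,k\le\lfloor L/2\rfloor .
\end{equation}
The next statement contains \cite[Theorems IV.1 and IV.2]{jeh}, which assume in addition that $W\le N/2$ and $M\ge 4L$.

\begin{thm}
\label{sdp}
Suppose that
\begin{enumerate}[(i)]
\item $\w$ is non-vanishing,
\item $2L\le W$,
\item $4L-1\le M\le N$.
\end{enumerate}
Then, for almost every non-vanishing $\x$, the only positive semidefinite solution of \eqref{lift} and \eqref{prior} is $\x\x^\star$. If $L=1$, then \eqref{prior} may be omitted.
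\end{thm}
\begin{proof}
The argument is given in Section \ref{appC}.
\end{proof}

The count $4L-1$ appears for the unlifted problem in \cite[Section IV]{bee} and \cite{bce}. Testing a determinant at an impulse is a step in the certificate construction of \cite{jeh}. We apply these ideas directly to the Gram vectors of $\X$, and no certificate is then needed.

\section{Conclusions and Future Directions}

Both guarantees of \cite{jeh} for non-vanishing signals follow from one scheme: a section is determined by what precedes it unless a certain polynomial vanishes, and that polynomial is non-zero at an impulse. The scheme does not remove the prior knowledge \eqref{prior} when $L>1$, which is the content of \cite[Conjecture IV.1]{jeh}. It also leaves aside the propagation of noise from one section to the next.

\section*{Appendix}

\section{Proof of Theorem \ref{main}}
\label{appA}

For a monic polynomial $p(z)=\prod_{j=1}^d(z-a_j)$, write $a_S=\prod_{j\in S}a_j$ and define
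\[
\Delta(p)=\prod_{S,T}\big(1-a_S\,\overline{a_T}\big),
\]
where $S$ and $T$ range over the non-empty subsets of $\{1,\dots,d\}$. Viewed as a polynomial in $2d$ independent variables, this product is symmetric in the $a_j$ and, separately, in the $\overline{a_j}$. By (F1), applied to each group, $\Delta(p)$ is a polynomial in the coefficients of $p$ and their conjugates. Clearly $\Delta(z^d)=1$.

\begin{lem}
\label{key}
Let $p$ and $q$ be monic of degree $d$, with $p(0)\ne0$ and $\Delta(p)\neq0$. If $|p|=|q|$ at $2d+1$ distinct points of the unit circle, then $p=q$.
\end{lem}
\begin{proof}
Let $b_1,\dots,b_d$ be the zeros of $q$. On the unit circle, the two sides of
\begin{equation}
\label{auto}
\prod_{j=1}^d(z-a_j)(1-\overline{a_j}z)=\prod_{j=1}^d(z-b_j)(1-\overline{b_j}z)
\end{equation}
equal $z^d|p(z)|^2$ and $z^d|q(z)|^2$. They have degree at most $2d$ and agree at $2d+1$ points, so \eqref{auto} is an identity. Setting $z=0$ gives $\prod b_j=\prod a_j\neq0$.

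Since $q$ divides the left side, its zeros, with multiplicity, are $d$ of the $2d$ numbers $a_j$, $1/\overline{a_j}$. Say they are $a_j$ for $j\notin S$ and $1/\overline{a_j}$ for $j\in T$, so that $|S|=|T|$. Then $\prod b_j=\prod a_j$ reads $a_S\overline{a_T}=1$. As $\Delta(p)\ne0$, both sets are empty, and $q=p$.
\end{proof}

For a signal with $x[u_r]\ne0$, define the monic polynomial
\[
p_{\x,r}(z)=\sum_{n=u_r}^{v_r}\frac{x[n]\,w_r[n]}{x[u_r]\,w_r[u_r]}\,z^{v_r-n}.
\]
Its degree is $v_r-u_r\le W-1$, and
\begin{equation}
\label{samples}
Z_w[m,r]=\big|x[u_r]\,w_r[u_r]\big|^2\,\big|p_{\x,r}(\zeta^m)\big|^2 .
\end{equation}
For a large integer $K$, the denominators in $|x[u_r]|^{2K}\Delta(p_{\x,r})$ cancel, leaving a polynomial in the real and imaginary parts of $\x$. It equals $1$ at the unit impulse at $u_r$, where $p_{\x,r}$ is a power of $z$. By (F2), almost every non-vanishing $\x$ has $\Delta(p_{\x,r})\ne0$ for all $r$.

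Fix such an $\x$, and let $\y\in\mathbb{C}^N$ have the same measurements. Section $0$ gives $|y[0]|=|x[0]|$, so after a change of global phase $\y$ and $\x$ agree on section $0$. Suppose they agree on section $r-1$. That section contains $u_r$, so $y[u_r]=x[u_r]\ne0$. By \eqref{samples}, $|p_{\y,r}|=|p_{\x,r}|$ at the $M\ge2W-1$ distinct points $\zeta^m$. Also $p_{\x,r}(0)\ne0$, since $\x$ and $\w$ are non-vanishing. Lemma \ref{key} gives $p_{\y,r}=p_{\x,r}$, so $\y$ and $\x$ agree on section $r$. By induction, $\y=\x$. \hfill$\square$

\section{Proof of Corollary \ref{sparse}}
\label{appB}

First, Lemma \ref{key} holds without the hypothesis $p(0)\ne0$. Comparing orders of vanishing at $0$ in \eqref{auto} shows that equally many $a_j$ and $b_j$ are zero. Cancel these factors and argue as before with the remaining zeros.

Second, consider step $r$ of the induction. If $v_{r-1}=N-1$, nothing remains to be proved. Otherwise the overlap $[u_r,v_{r-1}]$ either contains $0$ or has $W-L$ elements, so it meets $\Omega$. Let $u$ be its first element in $\Omega$. The signals $\x$ and $\y$ agree on the overlap, so both vanish on $[u_r,u-1]$ and $y[u]=x[u]\ne0$. We may therefore use $u$ in place of $u_r$ in the definition of $p_{\x,r}$ and in \eqref{samples}. The unit impulse at $u$ is real and supported in $\Omega$, so (F2) applies on both $\mathbb{C}^\Omega$ and $\mathbb{R}^\Omega$. The rest is unchanged. \hfill$\square$

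\section{Proof of Theorem \ref{sdp}}
\label{appC}

If $L=1$, then \eqref{prior} is the case $r=0$ of \eqref{lift}, so only the first assertion needs proof.

The indices not covered by \eqref{prior} split into the blocks $J_1=[\lfloor L/2\rfloor+1,L]$ and $J_r=[(r-1)L+1,v_r]$ for $2\le r\le R-1$. Ignore empty blocks, and write $J_r=[s,s+\ell-1]$, where $1\le\ell\le L$. This block is the final part of section $r$, and the index $s-\ell$ also lies in section $r$. Indeed, $s-\ell\ge0=u_1$ when $r=1$, and $s-\ell\ge(r-2)L+1\ge u_r$ when $r\ge2$, because $W\ge2L$.

{\em (i) A linear system.} For $|z|=1$, put
\[
P(z)=\sum_n x[n]\,w_r[n]\,z^{n-s}.
\]
Consider the equations
\begin{equation}
\label{linear}
2\re\big(\overline{P}H\big)+G=0\quad\text{at } z=\zeta^{-m},\ 1\le m\le4\ell-1 .
\end{equation}
The unknowns are a complex polynomial $H$ and a real-valued trigonometric polynomial $G$, both of degree less than $\ell$. They have $2\ell+(2\ell-1)$ real parameters. Hence \eqref{linear} is a square real linear system, and its determinant is a polynomial in the real and imaginary parts of $\x$.

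Let $\x$ be the impulse at $s-\ell$ scaled so that $P=z^{-\ell}$. The left side of \eqref{linear} becomes $z^\ell H+\overline{z^\ell H}+G$. This is a trigonometric polynomial of degree at most $2\ell-1$ with $4\ell-1$ distinct zeros, so it vanishes identically. Its three terms occupy disjoint sets of frequencies, so $H=G=0$. The determinant is therefore non-zero at this impulse. By (F2), for almost every $\x$ and every block, \eqref{linear} has only the zero solution. Fix such a non-vanishing $\x$.

{\em (ii) Induction.} Write a positive semidefinite solution as $X[n,k]=\g_n\g_k^\star$, with row vectors $\g_n$. By \eqref{prior}, $\e=\g_0/x[0]$ is a unit vector. Put $\h_n=\g_n-x[n]\e$. For $n\le\lfloor L/2\rfloor$, \eqref{prior} gives $\g_n\e^\star=x[n]$ and $\|\g_n\|=|x[n]|$, so $\h_n=0$.

Suppose that $\h_n=0$ for all $n$ preceding $J_r$, and put
\[
\E(z)=\sum_{n\in J_r}w_r[n]\,\h_n\,z^{n-s}.
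\]
Then \eqref{lift} says that $\|P\e+\E\|^2=|P|^2$ at $z=\zeta^{-m}$ for $1\le m\le M$. Expanding the square gives \eqref{linear} with $H=\E\e^\star$ and $G=\|\E\|^2$. Hence $G=0$ on the whole unit circle. Thus $\E=0$, and $\h_n=0$ for $n\in J_r$. By induction, $\g_n=x[n]\e$ for all $n$, that is, $\X=\x\x^\star$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{hofstetter}
E. M. Hofstetter, ``Construction of time-limited functions with specified autocorrelation functions,'' {\em IEEE Trans. Inf. Theory}, vol. 10, no. 2, 1964.

\bibitem{bp15}
R. Beinert and G. Plonka, ``Ambiguities in one-dimensional discrete phase retrieval from Fourier magnitudes,'' {\em J. Fourier Anal. Appl.}, vol. 21, 2015.

\bibitem{jeh}
K. Jaganathan, Y. C. Eldar and B. Hassibi, ``STFT phase retrieval: Uniqueness guarantees and recovery algorithms,'' {\em IEEE J. Sel. Topics Signal Process.}, vol. 10, no. 4, 2016. arXiv:1508.02820.

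\bibitem{nawab}
S. H. Nawab, T. F. Quatieri and J. S. Lim, ``Signal reconstruction from short-time Fourier transform magnitude,'' {\em IEEE Trans. Acoust., Speech, Signal Process.}, vol. 31, no. 4, 1983.

\bibitem{bee}
T. Bendory, D. Edidin and Y. C. Eldar, ``Blind phaseless short-time Fourier transform recovery,'' {\em IEEE Trans. Inf. Theory}, vol. 66, no. 5, 2020. arXiv:1808.07414.

\bibitem{xu}
L. Xu, P. Yan and T. Chang, ``Almost unique specification of discrete finite length signal: From its end point and Fourier transform magnitude,'' in {\em Proc. IEEE ICASSP}, 1987.

\bibitem{bp18}
R. Beinert and G. Plonka, ``Enforcing uniqueness in one-dimensional phase retrieval by additional signal information in time domain,'' {\em Appl. Comput. Harmon. Anal.}, vol. 45, 2018. arXiv:1604.04493.

\bibitem{eldar}
Y. C. Eldar, P. Sidorenko, D. G. Mixon, S. Barel and O. Cohen, ``Sparse phase retrieval from short-time Fourier measurements,'' {\em IEEE Signal Process. Lett.}, vol. 22, no. 5, 2015. arXiv:1411.1380.

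\bibitem{edidin}
D. Edidin, ``The geometry of ambiguity in one-dimensional phase retrieval,'' {\em SIAM J. Appl. Algebra Geom.}, vol. 3, 2019. arXiv:1811.06963.

\bibitem{bce}
T. Bendory, C.-y. Cheng and D. Edidin, ``Near-optimal bounds for signal recovery from blind phaseless periodic short-time Fourier transform,'' arXiv:2112.02836.

\bibitem{sun}
D. L. Sun and J. O. Smith III, ``Estimating a signal from a magnitude spectrogram via convex optimization,'' in {\em 133rd Audio Eng. Soc. Convention}, 2012. arXiv:1209.2076.

\end{thebibliography}

\end{document}
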